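\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\capc}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Layer-Cake Proof of the Macroscopic Poincar\'e Inequality\\
for $p$-Energy Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baudoin, Pinamonti, and Yang proved that volume doubling, a Poincar\'e
inequality, and a capacity upper bound for a $p$-energy form imply a
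macroscopic Poincar\'e inequality.  We give a short proof of their theorem
in its full generality.  In place of a partition of unity, we take a cutoff
function for each discrete superlevel set and integrate over the levels.
On a small ball these cutoffs are constant for all levels outside one short
interval, and the length of that interval controls both the oscillation and
the energy of the integral.  The only nonlinear operation performed in the
energy domain is truncation to~$[0,1]$.
\end{abstract}

\tableofcontents

\section{Introduction}

A macroscopic Poincar\'e inequality bounds the mean oscillation of a function
on a large ball by its mean oscillations on small balls, uniformly in the two
radii.  No derivative appears in it, so it applies to functions with no
known regularity.  Hyt\"onen and Korte proved such an inequality on doubling
Poincar\'e spaces \cite[Theorem~3.4]{HK}.  Baudoin, Pinamonti, and Yang
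obtained a counterpart for $p$-energy forms with an arbitrary doubling scale
function~$\Psi$, a setting that covers fractals with singular energy
measures.  With
\begin{equation}\label{eq:M}
 M_f(x,r):=\frac1{\Psi(r)}\fint_{B(x,r)}|f-f_{B(x,r)}|^p\,dm,
\end{equation}
their main result \cite[Theorem~2.2]{BPY} deduces
\[
 M_f(x,s)\le C_M\fint_{B(x,A_Ms)}M_f(y,r)\,dm(y),\qquad 0<r<s,
\]
from volume doubling, a Poincar\'e inequality, and a capacity upper bound.
They apply it to Korevaar--Schoen functionals, to the growth of~$\Psi$, and
to a weak-type description of the energy domain.  The purpose of this note
is to simplify the proof of the inequality itself.

The plan in \cite{HK,BPY}, which we keep, is to approximate $f$ at scale $r$
by a function $u$ of controlled energy, and then to apply the Poincar\'e
inequality to $u$ at scale~$s$.  In both papers $u$ is a discrete convolution
$\sum_ia_i\psi_i$, where the $a_i$ are local averages of $f$ and $\{\psi_i\}$
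is a partition of unity.  The alternative route sketched in
\cite[Remark~3.9]{BPY}, through work of Yang~\cite{Yang}, also rests on
discrete convolution.  Partitions of unity with energy bounds go back at
least to Kanai~\cite{Kanai} and Barlow--Bass--Kumagai~\cite{BBK}; see also
\cite[Lemma~2.5]{Murugan}, \cite[Lemma~3.10]{Shimizu}, and
\cite[Lemma~4.2]{EB}.  In \cite{BPY} the partition comes from dividing
capacitary cutoffs $\eta_i$ by their sum, which calls for energy estimates
for products and reciprocals.  The energy measures and the Poincar\'e
inequality are extended to a local domain, and three further lemmas estimate
the coefficients, the error, and the energy of the convolution
\cite[Lemmas~3.2--3.7]{BPY}.

We leave the cutoffs unnormalized.  After adding a constant to $f$ so that
all $a_i\ge0$, we take
\[
 u=\int_0^\infty\Bigl(1\wedge\sum_{i:\,a_i>\lambda}\eta_i\Bigr)\,d\lambda .
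\]
This imitates the layer-cake formula
$g=\int_0^\infty\mathbf1_{\{g>\lambda\}}\,d\lambda$ for $g\ge0$.  On a small
ball, the integrand is identically $1$ when $\lambda$ is below the nearby
averages and identically $0$ when $\lambda$ is above them.  Hence $u$ lies
between these averages, and only the levels between them contribute to its
energy.  This one observation yields the error bound and the energy bound
together.  No partition of unity has to be constructed, no cutoffs are
multiplied or divided, and $u$ belongs to the energy domain itself.

The formula for $u$ is an instance of a classical construction: it is the
Choquet integral~\cite{Choquet}, or Lov\'asz extension~\cite{Lovasz}, of the
set function $S\mapsto1\wedge\sum_{i\in S}\eta_i$.  Merging cutoffs of balls
into a cutoff of their union is standard as well; compare
\cite[proof of Lemma~2.2]{Murugan}.  Our contribution is to use them as a
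replacement for discrete convolution in this proof.

The hypotheses and the theorem are stated in Section~\ref{sec:framework},
and the proof occupies Section~\ref{sec:proof}.

\section{Framework and main result}\label{sec:framework}

\subsection{Volume and scale}\label{sec:volume}

Throughout, $1<p<\infty$, $(X,d)$ is a complete metric space with more than
one point, and $m$ is a Radon measure for which every open ball $B=B(x,r)$
has volume $V(x,r):=m(B)\in(0,\infty)$.  We use the notation
$\kappa B=B(x,\kappa r)$ and $f_B=\fint_Bf\,dm=m(B)^{-1}\int_Bf\,dm$.  The
scale function $\Psi$ is an increasing homeomorphism of $[0,\infty)$.  Both
$V$ and $\Psi$ are assumed to be doubling:
\begin{equation}\label{eq:D}\tag{D}
 V(x,2r)\le C_DV(x,r),\qquad \Psi(2r)\le C_\Psi\Psi(r),
 \qquad x\in X,\ r>0.
\end{equation}
Iteration gives
\begin{equation}\label{eq:volume}
 V(y,R)\le V(z,2R)\le C_D^{\lceil\log_2(2R/\rho)\rceil}V(z,\rho),
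 \qquad d(y,z)<R,\quad 0<\rho\le R.
\end{equation}
This bounds the number of disjoint balls of radius $\rho$ inside $B(y,R)$.
In particular, bounded separated sets are finite, so balls are totally
bounded and, by completeness, relatively compact.

\subsection{Energy and analytic assumptions}

We list only those properties of a $p$-energy form that enter the proof.

\begin{assumption}\label{ass:E}
The domain $\F$ is a linear subspace of $L^p(X;m)$.  To each $g\in\F$ is
attached a finite Borel measure $\Gamma(g)$, with total mass $\E(g)$, and the
following hold.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Gamma(\,\cdot\,)(A)^{1/p}$ is a seminorm on $\F$ for each
Borel set $A$.
\item\label{A2} If $g\in\F$, then $1\wedge g_+\in\F$ and
$\E(1\wedge g_+)\le\E(g)$.
\item\label{A3} $\Gamma(g)(U)=\Gamma(h)(U)$ whenever $U$ is open and
$g,h\in\F$ coincide $m$-a.e.\ on $U$.
\item\label{A4} $\F\cap C_c(X)$ is uniformly dense in $C_c(X)$, and
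$\Gamma(g)(U)=0$ whenever $g\in\F\cap C_c(X)$ is constant on the open
set~$U$.
\end{enumerate}
\end{assumption}

All four belong to the standing framework of \cite[Section~2.2]{BPY}.  In
the labels used there, \ref{A1} is (G2), \ref{A2} is the Markov property,
\ref{A3} is contained in (G4), and \ref{A4} is contained in regularity
and~(G3); the total mass is given by~(G1).  The measures $\Gamma(g)$ are
then those of Sasaya~\cite[Theorem~2.4]{Sasaya}.

The two analytic hypotheses are the same as in \cite{BPY}.  The first is the
Poincar\'e inequality: for some $C_P>0$ and $A_P\ge1$,
\begin{equation}\label{eq:PI}\tag{PI}
 \int_B|g-g_B|^p\,dm\le C_P\Psi(R)\,\Gamma(g)(A_PB),
 \qquad g\in\F,\quad B=B(x,R).
\end{equation}
The second is the capacity upper bound: for some $C_c>0$ and $A_c>1$,
\begin{equation}\label{eq:cap}\tag{cap}
 \capc(B,X\setminus A_cB)\le C_c\frac{m(B)}{\Psi(R)},
 \qquad B=B(x,R),\quad 0<R<\diam X.
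\end{equation}
Here $\capc(E_1,E_0)$ is the infimum of $\E(g)$ over all $g\in\F$ that equal
$1$ a.e.\ on a neighborhood of $E_1$ and $0$ a.e.\ on a neighborhood
of~$E_0$.  The abbreviation ``a.e.''\ always refers to $m$, and $\lesssim$
hides a constant depending only on $p,C_D,C_\Psi,C_P,A_P,C_c$, and~$A_c$.

\subsection{Statement of the inequality}

For $f\in L^p_{\mathrm{loc}}(X;m)$, the quantity $M_f(y,r)$ in \eqref{eq:M}
is finite, and it is measurable in $y$ by Fubini's theorem.  In view of the
comparison of hypotheses above, the next statement contains
\cite[Theorem~2.2]{BPY}, with the same dilation $A_M$ as in the original
proof.

\begin{theorem}[Baudoin--Pinamonti--Yang]\label{thm:main}
Let Assumption~\ref{ass:E}, \eqref{eq:D}, \eqref{eq:PI}, and \eqref{eq:cap}
be satisfied, and put $A_M=A_P+1$.  Then
\begin{equation}\label{eq:mPI}\tag{mPI}
 M_f(x,s)\le C_M\fint_{B(x,A_Ms)}M_f(y,r)\,dm(y)
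\end{equation}
for all $f\in L^p_{\mathrm{loc}}(X;m)$, $x\in X$, and $0<r<s$, where $C_M$
depends only on $p,C_D,C_\Psi,C_P,A_P,C_c$, and~$A_c$.
\end{theorem}

\section{Level cutoffs and the macroscopic inequality}\label{sec:proof}

\subsection{Integration over levels}

We begin by noting that, for $g\in\F$ and a ball $B$,
\begin{equation}\label{eq:flat}
 \Gamma(g)(B)=0\qquad\text{if $g=0$ a.e.\ on $B$, or if $g=1$ a.e.\ on $B$.}
\end{equation}
Indeed, $B$ is relatively compact, so \ref{A4} provides $h\in\F\cap C_c(X)$
with $h\ge1$ on $B$.  Then $g$ coincides a.e.\ on $B$ with $0$ or with
$1\wedge h_+$.  Both lie in $\F\cap C_c(X)$ and are constant on $B$, so
\ref{A3} and \ref{A4} apply.

\begin{lemma}\label{lem:levels}
Given nonnegative functions $\eta_1,\dots,\eta_n\in\F$ and numbers
$a_1,\dots,a_n\ge0$, define
\begin{equation}\label{eq:u}
 \phi_\lambda:=1\wedge\sum_{i:\,a_i>\lambda}\eta_i,
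 \qquad
 u:=\int_0^\infty\phi_\lambda\,d\lambda .
\end{equation}
Then $u\in\F$.  Suppose that $B$ is a ball, $k\in N\subset\{1,\dots,n\}$,
and that a.e.\ on $B$ we have $\eta_k=1$ and $\eta_i=0$ for $i\notin N$.  If
$c\in\mathbb R$ and $|a_i-c|\le\delta$ for all $i\in N$, then
\[
 |u-c|\le\delta\quad\text{a.e.\ on }B,
 \qquad
 \Gamma(u)(B)^{1/p}\le2\delta\sum_{i\in N}\E(\eta_i)^{1/p}.
\]
\end{lemma}

\begin{proof}
Each $\phi_\lambda$ is in $\F$ by \ref{A2}.  The map
$\lambda\mapsto\phi_\lambda$ changes only at the levels $a_i$ and vanishes
for large $\lambda$.  The integral is therefore a finite linear combination,
and $u\in\F$.

Let $b=\max_{i\in N}a_i$, so that $[a_k,b]\subset[c-\delta,c+\delta]$.
Almost everywhere on $B$,
\[
 \phi_\lambda=1\quad\text{for }\lambda<a_k,
 \qquad
 \phi_\lambda=0\quad\text{for }\lambda\ge b.
\]
Thus $a_k\le u\le b$ a.e.\ on $B$, which gives the first bound.  Moreover,
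$\Gamma(\phi_\lambda)(B)=0$ for $\lambda\notin[a_k,b)$, by \eqref{eq:flat}.
For any $\lambda$, the function $\phi_\lambda$ coincides a.e.\ on $B$ with
$1\wedge\sum_{i\in N,\,a_i>\lambda}\eta_i$, so \ref{A3}, \ref{A2}, and
\ref{A1} give
$\Gamma(\phi_\lambda)(B)^{1/p}\le\sum_{i\in N}\E(\eta_i)^{1/p}$.  Applying
\ref{A1} to the finite linear combination $u$, we conclude that
\[
 \Gamma(u)(B)^{1/p}
 \le\int_0^\infty\Gamma(\phi_\lambda)(B)^{1/p}\,d\lambda
 \le(b-a_k)\sum_{i\in N}\E(\eta_i)^{1/p}
 \le2\delta\sum_{i\in N}\E(\eta_i)^{1/p}.\qedhere
\]
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r>\diam X$, all the balls in \eqref{eq:mPI} equal $X$, and the inequality
follows from $\Psi(r)\le\Psi(s)$.  Assume then that $r\le\diam X$.

Put $B=B(x,s)$ and $t=r/(A_c+3)$.  Let $x_1,\dots,x_n$ be a maximal family of
points of $A_PB$ at mutual distances at least $t$, and write $B_i=B(x_i,t)$.
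The balls $B_i$ cover $A_PB$, while the balls $\frac12B_i$ are disjoint and
contained in $A_MB$.  By \eqref{eq:cap}, \ref{A2}, and the doubling of
$\Psi$, there are nonnegative $\eta_i\in\F$ with
\begin{equation}\label{eq:cutoffs}
 \eta_i=1\ \text{ a.e.\ on }B_i,\qquad
 \eta_i=0\ \text{ a.e.\ off }A_cB_i,\qquad
 \E(\eta_i)\lesssim\frac{m(B_i)}{\Psi(r)}.
\end{equation}
Adding a constant to $f$ does not affect $M_f$, so we may assume that the
finitely many averages $a_i:=f_{B_i}$ are nonnegative.  Let $u\in\F$ be
given by \eqref{eq:u}.

Fix $k$ and $y\in\frac12B_k$, and set $Q=B(y,r)$ and
$N=\{i:A_cB_i\cap B_k\ne\varnothing\}$.  For $i\in N$ we have
$d(x_i,y)<(A_c+2)t=r-t$.  Hence $B_i\subset Q$, and
$m(Q)\lesssim m(\frac12B_i)$ by \eqref{eq:volume}.  It follows that
$\#N\lesssim1$, the balls $\frac12B_i$ being disjoint, and that
\[
 \delta^p:=\max_{i\in N}\fint_{B_i}|f-f_Q|^p\,dm
 \lesssim\fint_Q|f-f_Q|^p\,dm=\Psi(r)M_f(y,r).
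\]
Jensen's inequality shows that $|a_i-f_Q|\le\delta$ for $i\in N$.  We may
thus apply Lemma~\ref{lem:levels} on $B_k$ with $c=f_Q$.  It gives
$|f-u|\le|f-f_Q|+\delta$ a.e.\ on $B_k$ and, with \eqref{eq:cutoffs},
\[
 \int_{B_k}|f-u|^p\,dm\le(2\delta)^pm(B_k),
 \qquad
 \Gamma(u)(B_k)\lesssim\delta^p\,\frac{m(Q)}{\Psi(r)}.
\]
Since $m(B_k)\le m(Q)\lesssim m(\frac12B_k)$ and $\Psi(r)\le\Psi(s)$, we
arrive at
\begin{equation}\label{eq:local}
 \int_{B_k}|f-u|^p\,dm+\Psi(s)\,\Gamma(u)(B_k)
 \lesssim\Psi(s)\,m(\tfrac12B_k)\,M_f(y,r),
 \qquad y\in\tfrac12B_k.
\end{equation}

To finish, we use in turn $\|f-f_B\|_{L^p(B)}\le2\|f-u_B\|_{L^p(B)}$, the
inequality \eqref{eq:PI} for $u$, and the average of \eqref{eq:local} over
$y\in\frac12B_k$:
\begin{align*}
 \int_B|f-f_B|^p\,dm
 &\lesssim\int_B|f-u|^p\,dm+\int_B|u-u_B|^p\,dm\\
 &\lesssim\sum_{k=1}^n
   \Bigl(\int_{B_k}|f-u|^p\,dm+\Psi(s)\,\Gamma(u)(B_k)\Bigr)\\
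 &\lesssim\Psi(s)\sum_{k=1}^n\int_{\frac12B_k}M_f(y,r)\,dm(y)
 \le\Psi(s)\int_{A_MB}M_f(y,r)\,dm(y).
\end{align*}
As $m(A_MB)\lesssim m(B)$, division by $\Psi(s)m(B)$ yields \eqref{eq:mPI}.
\end{proof}

\begin{remark}
The argument makes no use of the Clarkson inequalities or of the product
estimate in \cite[Assumption~2.1, (E2) and (E3)]{BPY}, nor of the closedness
of the form.  Under Assumption~\ref{ass:E}, it also holds without change for
$p=1$.
\end{remark}

\begin{remark}
To see the relation with discrete convolution, order the averages so that
$a_1\ge\dots\ge a_n$, and let $\sigma_i=1\wedge(\eta_1+\dots+\eta_i)$, with
$\sigma_0=0$.  Summation by parts turns \eqref{eq:u} into
$u=\sum_ia_i(\sigma_i-\sigma_{i-1})$.  The differences form a telescoping
partition of unity on $\bigcup_iB_i$ of a familiar kind (compare
\cite[Lemma~4.2]{EB}), here taken in an order dictated by~$f$.  Working with
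levels makes it unnecessary to estimate these differences.
\end{remark}

\end{document}
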